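\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ep}{\epsilon}
\newcommand{\s}[1]{\slashed{#1}}
\renewcommand{\Re}{\mathrm{Re}\,}

\begin{document}

\title{\bf IIB backgrounds with more than 24 supersymmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the backgrounds of IIB supergravity with $N>24$ Killing spinors. Either $N=32$, or $N=28$ and the background is locally the Bena--Roiban plane wave. In particular there are no backgrounds with 25, 26 or 27 supersymmetries, as Gran, Gutowski and Papadopoulos proposed in 2009. No assumption is made on the fundamental group of spacetime, and the field equations need not be imposed. We show that for $N>24$ the Killing spinor equations imply all field equations and Bianchi identities, and that for $N>16$ it suffices to add the Bianchi identity of the three-form. The main step is to prove that every $N>24$ background is a locally symmetric space with parallel fluxes. The argument requires no normal forms for the Killing spinors and no computer calculation.
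\end{abstract}

\section{Introduction}

The IIB backgrounds with a large number $N$ of Killing spinors are among those on which string theory is best understood, and they are central to the AdS/CFT correspondence \cite{review}. Those with $N=32$ are locally Minkowski space, $AdS_5\times S^5$ \cite{schwarz} or the plane wave of \cite{bfhp}, see \cite{max}. Gran, Gutowski, Papadopoulos and Roest \cite{system} reduced the classification for arbitrary $N$ to two linear systems. One encodes the Killing spinor equations, and the other determines which field equations follow from them. The systems depend on the subspace spanned by the Killing spinors, and were solved in \cite{system} for some particular subspaces, see also \cite{maxG}.

These methods were later used to show that $N>28$ implies maximal supersymmetry \cite{n31,n29}. It was then shown, with computer assistance, that the only $N=28$ backgrounds are the plane waves of \cite{br,michelson}, and that $N>26$ implies maximal supersymmetry if only the five-form is present \cite{n28}. The authors of \cite{n28} left open the existence of backgrounds with $N=25,26,27$ and proposed that there are none. To our knowledge the classification has remained at $N\geq 28$ since then, see the survey \cite{survey}. For smaller $N$ it is known that $N>24$ \cite{fhm}, and in fact $N>16$ \cite{homog}, implies local homogeneity. In eleven dimensions, $N>16$ and the closure of the four-form imply the field equations \cite{fs}. A rigidity theorem for $N>26$ has recently been proved there for four-forms of small rank \cite{dgs}.

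Our aim is to complete the IIB classification for $N>24$. Consider any configuration of the bosonic fields on a connected spacetime, with self-dual five-form $F$ and complex three-form $G$. We prove the following.

\begin{itemize}
\item[(I)] {\it All field equations and Bianchi identities hold if $N>24$. They also hold if $N>16$ and the Bianchi identity of $G$ is satisfied.}
\item[(II)] {\it If $N>24$, then $N=32$ or $N=28$. In the latter case the scalars are constant and locally}
\begin{align}
ds^2&=2\,du\,dv-\big(f^2+\tfrac14m^2\big)\,\delta_{ij}x^ix^j\,du^2+\delta_{ij}dx^idx^j~,\nonumber\\
G&=m\,e^{i\varphi}\,du\wedge(dx^{12}+dx^{34}+dx^{56}+dx^{78})~,\nonumber\\
F&=f\,du\wedge(dx^{1234}-dx^{5678})~,
\label{wave}
\end{align}
{\it where $f$, $\varphi$ and $m\neq0$ are real constants.}
\end{itemize}

The solution (\ref{wave}) is that of \cite{br}, and for $m=0$, $f\neq0$ it is the maximally supersymmetric wave. The new part of (II) is the exclusion of $N=25,26,27$. The proof treats all $N>24$ together, so it also recovers the classification in \cite{n31,n29,n28} without using it. The bound in (II) is optimal, since there are families of waves with $N=24$ \cite{br}. The bound $N>16$ in (I) is optimal too, since a pp-wave without fluxes has 16 parallel spinors whether or not it is Ricci flat.

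The linear systems of \cite{system} factorize when the space of Killing spinors at a point has a basis $(\eta_j,i\eta_j)$ with $\eta_j$ Majorana--Weyl. In general no such basis exists, for instance when $N$ is odd. Our starting point is that a weaker property always holds and is sufficient. If $N>24$, then for every angle $\theta$ there are at least nine independent Killing spinors whose values at a given point are $e^{i\theta}$ times a Majorana--Weyl spinor. Their vector bilinears span the tangent space. Comparing two values of $\theta$, we find that spacetime is a locally symmetric space with parallel fluxes, and what remains is algebraic.

In section two we recall the Killing spinor equations and their integrability conditions. In section three we introduce the subspaces of spinors just described, and in section four we prove (I). Local symmetry is shown in section five. The cases $G=0$ and $G\neq0$ are solved locally in sections six and seven, and section eight completes the proof of (II) by ruling out discrete identifications. Section nine contains our conclusions. The spinor algebra that we use is collected in appendix A.

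\section{Killing spinor equations and integrability conditions}

\subsection{Killing spinor equations}

We follow the conventions of \cite{system} for IIB supergravity \cite{schwarz,howe}. Spacetime $M$ is a connected, oriented and time-oriented spin manifold with a mostly plus metric $g$, which we use to identify vectors with one-forms. The two scalars determine a complex one-form $P$ and a $U(1)$ connection $Q$. For the moment $G$ is an arbitrary complex three-form and $F$ is an arbitrary real self-dual five-form.

Let $\Delta^\pm$ be the real sixteen-dimensional Majorana--Weyl representations. The supersymmetry parameter takes values in $\Delta^+_\bC=\Delta^+\otimes\bC$. In a Majorana basis the gamma matrices are real and the charge conjugate $(C\ep)^*$ is the complex conjugate $\bar\ep$. For a $p$-form $\alpha$ we write
\[
\s\alpha=c(\alpha)=\tfrac1{p!}\,\alpha_{A_1\dots A_p}\Gamma^{A_1\dots A_p}~.
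\]
Self-duality of $F$ means that $\s F$ annihilates $\Delta^+$. The Killing spinor equations are
\begin{align}
\cD_X\ep&=\nabla_X\ep-\tfrac i2Q(X)\,\ep+\Omega_X\ep=0~,\label{grav}\\
\mathcal A\ep&=\s P\bar\ep+\tfrac14\s G\ep=0~,\label{dil}
\end{align}
where $\nabla$ is the Levi-Civita connection and
\begin{equation}
\Omega_X\ep=\tfrac i4\s F\s X\ep+\tfrac1{16}\big(\s X\s G+2\s G\s X\big)\bar\ep~.
\label{Om}
\end{equation}
We denote by $N$ the real dimension of the space of globally defined solutions.

Fix an arbitrary point $o\in M$ and set $V=T_oM$. A Killing spinor is determined by its value at $o$. These values form a real subspace $\cK\subset\Delta^+_\bC$ of dimension $N$.

\subsection{Integrability conditions}

It is shown in section 2.2 of \cite{system} that every $\ep\in\cK$ satisfies, for all $X\in V$,
\begin{align}
\big[\tfrac12c(i_XE)-6i\,c(i_XLF)\big]\ep-\big[c(i_XLG)-24\,c(X\wedge BG)\big]\bar\ep&=0~,\label{intA}\\
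\big[c(LG)+24\,c(BG)\big]\ep+\big[LP+2\,c(BP)\big]\bar\ep&=0~.\label{intB}
\end{align}
The equations $E=0$, $LF=0$, $LG=0$ and $LP=0$ are the field equations of $g$, $F$, $G$ and $P$. The equations $BG=0$ and $BP=0$ are the Bianchi identities of $G$ and $P$. The last of these holds by the definition of $P$, and the Bianchi identity of $F$ is equivalent to $LF=0$.

We need only the types of these tensors. $E$ is real and symmetric, $LF$ is a real four-form, and $LG$ and $BG$ are complex forms of degree two and four.

\section{The Majorana--Weyl slices}

\subsection{Vector bilinears}

With $B$ the Majorana pairing, define for $\eta\in\Delta^+$ and $\ep\in\Delta^+_\bC$
\begin{equation}
q(\eta)_A=B(\eta,\Gamma_A\eta)~,\qquad
\kappa(\ep)_A=B(\bar\ep,\Gamma_A\ep)=q(\Re\ep)_A+q(\mathrm{Im}\,\ep)_A~.
\end{equation}
Let $k\neq0$ be a null vector. The kernel $\Sigma$ of $\s k$ in $\Delta^+$ has dimension eight. If $0\neq\ep\in\Sigma_\bC$, then $\kappa(\ep)$ is a non-zero multiple of $k$, see appendix A.

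A subspace of $\Delta^+$ of dimension at least nine meets $\Sigma$ non-trivially for every $k$. Hence
\begin{equation}
L\subset\Delta^+~,\quad\dim L\geq9\quad\Longrightarrow\quad\mathrm{span}\,\{q(\eta):\eta\in L\}=V~.
\label{span}
\end{equation}
In the same way, if $N>16$ then $\cK$ meets every $\Sigma_\bC$, and the vectors $\kappa(\ep)$ with $\ep\in\cK$ span $V$. These spanning properties are the algebraic content of the homogeneity theorem \cite{homog}.

Pairing (\ref{dil}) with $\ep$ gives $P(\kappa(\ep))=0$, because $B(\ep,\s G\ep)=0$. Thus $P=0$ for $N>16$, as is well known. From now on $N>16$, the scalars are constant and we use the gauge $Q=0$. Equation (\ref{dil}) becomes
\begin{equation}
\s G\ep=0~.\label{Gep}
\end{equation}

\subsection{The slices}

For each angle $\theta$ define
\begin{equation}
L_\theta=\{\eta\in\Delta^+:e^{i\theta}\eta\in\cK\}~.
\end{equation}
The subspace $e^{i\theta}\Delta^+$ has real codimension 16 in $\Delta^+_\bC$, so
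\begin{equation}
\dim L_\theta\geq N-16~.
\end{equation}
Every slice is therefore non-zero, and for $N>24$ every slice satisfies (\ref{span}). The definition involves the value of a Killing spinor at $o$ only. Away from $o$ the spinor need not be proportional to a Majorana--Weyl one.

We record one consequence for later use. Let $N>24$ and complete $k$ to a null frame with transverse gamma matrices $\Gamma_i$, $i=1,\dots,8$. The spaces $\Gamma_i\s k\cK$ lie in $\Sigma_\bC$, which has real dimension 16, and
\begin{equation}
\dim_\bR\Gamma_i\s k\cK\geq9~,\qquad\sum_{i=1}^8\Gamma_i\s k\cK=\Sigma_\bC~.
\label{fill}
\end{equation}
The inequality holds because the kernel of $\s k$ has real dimension 16. For the equality, choose $\eta\in L_0$ with $\s k\eta\neq0$. Non-zero transverse vectors act invertibly, so the eight spinors $\Gamma_i\s k\eta$ form a basis of $\Sigma$. An element of $L_{\pi/2}$ gives a basis of $i\Sigma$ in the same way.

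\section{The linear system of integrability conditions}

\subsection{An auxiliary system}
\label{aux}

Let $\lambda$ be a real number, $\ell$ a real two-form and $\beta$ a real four-form, and set
\begin{equation}
M_X=\lambda\s X+c(i_X\ell)+c(X\wedge\beta)
=\lambda\s X+\tfrac12[\s X,\s\ell]+\tfrac12\{\s X,\s\beta\}~.
\label{MX}
\end{equation}
We claim that {\it if all the $M_X$ annihilate a subspace $L\subset\Delta^+$ of dimension at least nine, then $\lambda$, $\ell$ and $\beta$ vanish.}

For $\zeta\in\Delta^+$ define a vector $\mu(\zeta)$ by $g(\mu(\zeta),X)=B(\zeta,M_X\zeta)$. Every term in the last expression in (\ref{MX}) has $\s X$ as its first or last factor. Since the vector $q(\zeta)$ annihilates $\zeta$, we obtain
\begin{equation}
g\big(\mu(\zeta),q(\zeta)\big)=0\qquad\text{for all }\zeta\in\Delta^+~.
\label{muq}
\end{equation}

The operator $M_X$ consists of a one-form and a five-form, so the bilinear form $B(\cdot,M_X\cdot)$ is symmetric. Its radical contains $L$. Hence $\mu(\zeta+s\eta)=\mu(\zeta)$ for $\eta\in L$ and $s\in\bR$. Replace $\zeta$ by $\zeta+s\eta$ in (\ref{muq}). The coefficient of $s^2$ gives $g(\mu(\zeta),q(\eta))=0$, and (\ref{span}) then gives $\mu(\zeta)=0$.

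By polarization $M_X$ vanishes on all of $\Delta^+$. So does
\[
\Gamma^AM_A=10\lambda+2\s\ell+6\s\beta~.
\]
The claim follows because $\mathrm{End}\,\Delta^+=\Lambda^0\oplus\Lambda^2\oplus\Lambda^4$.

\subsection{The solution of the linear system}

Given a null vector $k$, choose $0\neq\ep\in\cK$ with $\s k\ep=0$. Set $X=k$ in (\ref{intA}) and pair the result with $\bar\ep$. The terms containing $LF$, $LG$ and $BG$ are commutators or anticommutators with $\s k$, so they drop out. What is left is $E(k,k)=0$. This holds for every null $k$, so $E=2\lambda g$ for some real $\lambda$.

Next take $\ep=e^{i\theta}\eta$ with $\eta\in L_\theta$. Multiply (\ref{intA}) by $e^{-i\theta}$ and take the real part. This removes $LF$ and gives
\begin{equation}
M_X\eta=0~,\qquad\ell=-\Re(e^{-2i\theta}LG)~,\qquad\beta=24\,\Re(e^{-2i\theta}BG)~.
\label{real}
\end{equation}
If $N>24$, section \ref{aux} applies for every $\theta$, and so $E=LG=BG=0$.

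Suppose instead that $N>16$ and $BG=0$. Then (\ref{real}) says that the real vector $\lambda X+i_X\ell$ annihilates a non-zero spinor, so it is null or zero. In Lorentzian signature the linear map $X\mapsto\lambda X+i_X\ell$ therefore has rank at most one. Its symmetric part has rank at most two, which forces $\lambda=0$. A skew map of rank at most one vanishes, so $\ell=0$ for every $\theta$. Again $E=LG=BG=0$.

In both cases (\ref{intA}) has become $c(i_XLF)\ep=0$. This operator is real, so it annihilates the span $L\subset\Delta^+$ of the real and imaginary parts of the elements of $\cK$. Since $\cK\subset L\otimes\bC$, we have $\dim L\geq9$. Contracting with $\Gamma^A$ gives $c(LF)L=0$. Hence
\[
c(X\wedge LF)=\s X\,c(LF)-c(i_XLF)
\]
also annihilates $L$, and section \ref{aux} gives $LF=0$. Finally (\ref{intB}) gives $LP=0$. The point $o$ was arbitrary, so (I) is proved.

\section{Local symmetry of $N>24$ backgrounds}
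\label{symm}

In the remainder of the paper $N>24$, so all field equations and Bianchi identities hold. We shall use two facts about solutions of IIB supergravity, see \cite{hjs} and section 3.2 of \cite{fhm}. First, for a Killing spinor $\ep$ the vector field $\kappa(\ep)$ is Killing and preserves the fluxes. Second, the spinorial Lie derivative along a Killing vector field which preserves the fluxes maps Killing spinors to Killing spinors. Let $\mathfrak g$ be the real span of the vector fields $\kappa(\ep)$.

Let $\ep$ be the Killing spinor with $\ep(o)=e^{i\theta}\eta$, where $\eta\in L_\theta$. By (\ref{Gep}) we have $\s G\eta=0$, and so $\s G\s X\eta=2c(i_XG)\eta$. At $o$, equation (\ref{grav}) reads
\begin{equation}
\nabla_A\ep=-\tfrac i4e^{i\theta}\s F\Gamma_A\eta-\tfrac18e^{-i\theta}G_{ACD}\Gamma^{CD}\eta~.
\end{equation}
Substitute this into $\nabla_A\kappa_B=2\,\Re B(\bar\ep,\Gamma_B\nabla_A\ep)$. The contribution of $F$ is imaginary and drops out. Using $B(\eta,\Gamma_{BCD}\eta)=0$, we find at $o$
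\begin{equation}
\kappa=q(\eta)~,\qquad\nabla_A\kappa_B=-\tfrac12H^\theta_{ABC}\,\kappa^C~,\qquad
H^\theta:=\Re(e^{-2i\theta}G)~.
\label{data}
\end{equation}

The relation between $\nabla\kappa$ and $\kappa$ is linear and does not involve $\eta$. By (\ref{span}), for every $X\in V$ and every $\theta$ there is therefore a vector field $\xi^\theta_X\in\mathfrak g$ with value $X$ and covariant derivative $-\frac12i_XH^\theta$ at $o$. Now $H^{\theta+\pi/2}=-H^\theta$. The combinations
\[
\xi_X=\tfrac12\big(\xi^0_X+\xi^{\pi/2}_X\big)~,\qquad\chi^\theta_X=\xi^{\theta+\pi/2}_X-\xi^\theta_X
\]
thus satisfy, at $o$,
\begin{equation}
\xi_X=X~,\quad\nabla\xi_X=0~;\qquad\qquad\chi^\theta_X=0~,\quad\nabla\chi^\theta_X=i_XH^\theta~.
\label{trans}
\end{equation}
Combinations of bilinears which vanish at a point were used in \cite{fs} to describe the isotropy of eleven-dimensional backgrounds. Here the slices provide, in addition, combinations whose derivative vanishes.

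At $o$ the Lie derivative along $\xi_X$ equals $\nabla_X$. It annihilates $F$, $G$ and the Riemann tensor $R$. Since $X$ and $o$ are arbitrary,
\begin{equation}
\nabla R=0~,\qquad\nabla F=0~,\qquad\nabla G=0~.
\label{par}
\end{equation}
At $o$ the Lie derivative along $\chi^\theta_X$ is an infinitesimal Lorentz transformation. Therefore
\begin{equation}
i_XH^\theta\in\mathfrak{so}(V)\ \text{ leaves $F$ and $G$ invariant, for all $X$ and $\theta$.}
\label{iso}
\end{equation}
By (\ref{par}) the curvature of $\cD$ contains no derivatives of the fluxes, and the remaining integrability condition is
\begin{equation}
\cR_{AB}\,\cK=0~,\qquad\cR_{AB}=\tfrac14R_{ABCD}\Gamma^{CD}+[\Omega_A,\Omega_B]~.
\label{curv}
\end{equation}
Moreover $G$ vanishes either everywhere or nowhere.

\section{$N>24$ backgrounds with $G=0$}
\label{Gzero}

\subsection{Preliminaries}

For $G=0$ the Killing spinor equations are complex linear. So $\cK$ is a complex subspace, of complex dimension at least 13. The supercurvature is
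\begin{equation}
\cR_{AB}=\tfrac14R_{ABCD}\Gamma^{CD}+Z_A\Gamma_B-Z_B\Gamma_A~,\qquad Z_A=-\tfrac1{16}\s F\Gamma_A\s F~.
\end{equation}
The Clifford element $Z_A$ is unchanged when the order of the gamma matrices is reversed, so it has components of degree 1, 5 and 9 only. It acts on $\Delta^-$, where the nine-form can be dualized. There we may write
\[
Z_A=T_{AB}\Gamma^B+\s Y_A~,
\]
with each $Y_A$ a self-dual five-form.

The tensor $T_{AB}$ is proportional to $\mathrm{tr}_{\Delta^+}(\s F\Gamma_A\s F\Gamma_B)$ and is symmetric. Since $\Gamma^A\s F\Gamma_A=0$, we have $T^A{}_A+\Gamma^A\s Y_A=0$. The second term is traceless, so $\Gamma^A\s Y_A=0$. The contribution of $T$ to $\cR_{AB}$ is $T_{AC}\Gamma^C{}_B-T_{BC}\Gamma^C{}_A$, whose coefficients have the symmetries of a Riemann tensor. Thus
\begin{equation}
\cR_{AB}=\rho_{AB}(W,Y):=\tfrac14W_{ABCD}\Gamma^{CD}+\s Y_A\Gamma_B-\s Y_B\Gamma_A~.
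\label{rho}
\end{equation}

Here $W$ lies in the complexified space $\mathcal W$ of algebraic curvature tensors, which has dimension 825. The tensor $Y$ lies in the kernel $\mathcal Y$ of the map $Y\mapsto\Gamma^A\s Y_A$ on the $Spin(10,\bC)$ module $\mathbf{10}\otimes\mathbf{126}=\mathbf{1050}\oplus\mathbf{210}$ \cite{slansky}. This map is equivariant and non-zero, and its target has dimension 256. Hence $\mathcal Y$ is the irreducible module $\mathbf{1050}$.

\subsection{The solution of the linear system}

Let $\mathcal Z\subset\mathcal W\oplus\mathcal Y$ be the set of pairs for which the common kernel of the operators $\rho_{AB}(W,Y)$ on $\Delta^+_\bC$ has dimension at least 13. We shall show that $\mathcal Z=\{0\}$ by reducing to highest weight vectors. A reduction of this kind is familiar from the gap problem for parabolic geometries \cite{kt}.

The set $\mathcal Z$ is defined by the vanishing of minors. It is therefore a Zariski closed cone, and it is invariant under $Spin(10,\bC)$. Suppose that $\mathcal Z\neq\{0\}$. Borel's fixed point theorem states that a connected solvable algebraic group acting on a non-empty projective variety has a fixed point \cite{borel}. Applied to a Borel subgroup, it shows that $\mathcal Z$ contains a highest weight vector $(W,Y)$.

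This vector generates an irreducible submodule. If $Y\neq0$, the submodule is isomorphic to $\mathcal Y$, and its projection to the smaller space $\mathcal W$ vanishes. So either $Y=0$ or $W=0$.

To treat the two cases we represent spinors by forms as in \cite{system}. There are complex null vectors $u_r,u'_r$, $r=1,\dots,5$, with
\[
\s u_r=e_r\lrcorner~,\qquad\s u'_r=e_r\wedge~,\qquad g(u_r,u'_s)=\tfrac12\delta_{rs}~,
\]
and $\Delta^+_\bC$ consists of the even forms in $e_1,\dots,e_5$. We use the Borel subgroup which preserves the flag defined by $u_1,\dots,u_5$.

Suppose that $Y=0$. Then some non-zero complex two-form has rank at most three on $\Delta^+_\bC$. The two-forms with this property also form a closed invariant cone, which must contain the highest weight vector $u_1\wedge u_2$. But $\s u_1\s u_2$ maps $e_{12}$, $e_{1234}$, $e_{1235}$ and $e_{1245}$ to four independent spinors. This is a contradiction.

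Suppose that $W=0$. Up to scale, the highest weight vector of $\mathcal Y$ is $Y_A=(u_1)_A\,u_1\wedge\dots\wedge u_5$. Then
\begin{equation}
\rho(u'_1,u'_r)=\tfrac12\,\s u_1\s u_2\s u_3\s u_4\s u_5\,\s u'_r~,\qquad r=2,\dots,5~.
\end{equation}
Up to non-zero factors, these four operators extract the components of a spinor along $e_{1345}$, $e_{1245}$, $e_{1235}$ and $e_{1234}$. Their common kernel has dimension 12, which is again a contradiction. Hence $\mathcal Z=\{0\}$.

\subsection{The geometry}

By (\ref{curv}) the pair $(W,Y)$ in (\ref{rho}) lies in $\mathcal Z$. So $\cR=0$, and there are 32 Killing spinors near every point. By \cite{max}, the background is locally one of the following: flat space with $F=0$; $AdS_5\times S^5$ with $F$ a non-zero self-dual combination of the two volume forms; or the wave (\ref{wave}) with $m=0$ and $f\neq0$.

\section{$N>24$ backgrounds with $G\neq0$}
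\label{Gnon}

\subsection{Preliminaries}

The bilinear form $B(\cdot,\s G\,\cdot)$ on $\Delta^+_\bC$ is skew and non-zero. Its radical contains the complex span of $\cK$, which has dimension at least 13. Hence, as in \cite{n29,n28},
\begin{equation}
\mathrm{rank}\,\s G\big|_{\Delta^+_\bC}=2~.
\label{rank}
\end{equation}
We now combine this with (\ref{iso}) to determine the form of the fluxes.

Let $H$ be any non-zero $H^\theta$. The spinors in $L_0$ are real and are annihilated by $\s G$. So the kernel of $\s H$ in $\Delta^+$ has dimension at least nine. By (\ref{iso}), $H$ is invariant under all $i_XH$. This is the Jacobi identity $H_{[AB}{}^EH_{CD]E}=0$. It makes $V$ a Lie algebra with an invariant Lorentzian metric, and it implies $\s H^2=-|H|^2$, where $|H|^2=\frac1{3!}H_{ABC}H^{ABC}$. Since $\s H$ has a kernel, $|H|^2=0$.

A Lorentzian metric Lie algebra is the orthogonal direct sum of a positive definite one and of either a timelike line, an oscillator algebra or $\mathfrak{sl}(2,\bR)$ \cite{medina}. This was applied to supergravity in \cite{parallel}, where the kernel of $\s H$ was also computed. The classification means that $H=H_L+H_R$, where $H_R$ is a three-form on the positive definite summand, and $H_L$ is respectively
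\[
0~,\qquad k\wedge\omega\ \ (k\text{ null},\ i_k\omega=0)~,\qquad b\,e^0\wedge e^1\wedge e^2\ \ (b\neq0)~.
\]
In the third case $|H_R|^2=b^2$ and $\Gamma^{012}\s H=b+\Gamma^{012}\s H_R$. The last term is traceless on $\Delta^+$ and squares to $b^2$. So the kernel of $\s H$ has dimension eight, and this case is excluded. In the other two cases $|H_L|^2=0$, and so $H_R=0$. We conclude that $H=k\wedge\omega$.

Write $G=H_1+iH_2$, so that $H_a=k_a\wedge\omega_a$. Suppose that both $H_a$ are non-zero and that $k_1$ and $k_2$ are not proportional. Then $g(k_1,k_2)\neq0$, and the images of $\s H_1$ and $\s H_2$ intersect trivially. The kernel of $\s G$ is then the common kernel of the $\s H_a$, which is the annihilator of the sum of their images. Each image has dimension at least two, which contradicts (\ref{rank}).

Thus there is a null frame $(k,l,\bR^8)$, with $g(k,l)=1$, in which
\[
G=k\wedge(\omega_1+i\omega_2)~,\qquad\omega_1,\omega_2\in\Lambda^2\bR^8~.
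\]
Decompose $\Delta^+=\Sigma\oplus\Sigma'$ into the kernels of $\s k$ and $\s l$. By (\ref{rank}), $\s\omega_1+i\s\omega_2$ has rank two on $\Sigma'_\bC$.

Taking $X=l$ in (\ref{iso}) gives $[\omega_1,\omega_2]=0$ in $\mathfrak{so}(8)$. The $\s\omega_a$ are then commuting real skew operators on $\Sigma'$, and so
\[
|(\s\omega_1+i\s\omega_2)\psi|^2=|\s\omega_1\psi|^2+|\s\omega_2\psi|^2~,\qquad\psi\in\Sigma'_\bC~.
\]
Their common kernel therefore has dimension six, and both generate rotations of the same two-plane in $\Sigma'$. Since $\mathfrak{so}(8)$ acts faithfully, $\omega_1$ and $\omega_2$ are linearly dependent. Hence $G=e^{i\varphi}k\wedge\omega$ with $\omega$ real. The phase is constant because $G$ is parallel, and we remove it by the constant transformation $\ep\to e^{i\varphi/2}\ep$.

Choose an orthonormal basis of $\bR^8$ such that $\Gamma_{1\dots8}=1$ on $\Sigma'$ and $\omega=m_1dx^{12}+\dots+m_4dx^{78}$. The eigenvalues of $\s\omega$ are $i(\pm m_1\pm m_2\pm m_3\pm m_4)$, with an even number of minus signs on $\Sigma'$ and an odd number on $\Sigma$. Six of those on $\Sigma'$ vanish. After an even number of sign changes, all the $m_r$ are therefore equal. Thus
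\begin{equation}
G=k\wedge\omega~,\qquad\omega=m\,(dx^{12}+dx^{34}+dx^{56}+dx^{78})~,\qquad\s\omega^2\big|_\Sigma=-4m^2\neq0~.
\label{Gform}
\end{equation}

For $X\in\bR^8$ we have $i_XG=-k\wedge i_X\omega$, and $\omega$ is non-degenerate. By (\ref{iso}), $F$ is then invariant under all null rotations
\[
k\mapsto0~,\qquad x\mapsto g(w,x)\,k~,\qquad l\mapsto-w~,\qquad\qquad w,x\in\bR^8~.
\]
Write $F=\alpha+k\wedge\Phi+l\wedge\Psi+k\wedge l\wedge\gamma$ in terms of forms on $\bR^8$. Invariance requires $w\wedge\Psi=0$ and $i_w\alpha=w\wedge\gamma$ for all $w$. The first condition gives $\Psi=0$. Applying $w\wedge i_w$ to the second gives $w\wedge\gamma=0$, so $\gamma=0$ and then $\alpha=0$. Therefore
\begin{equation}
F=k\wedge\Phi~,\qquad\Phi\in\Lambda^4\bR^8~,\qquad\s\Phi\big|_{\Sigma'}=0~,
\label{Fform}
\end{equation}
where the last condition is the self-duality of $F$.

\subsection{The solution of the linear system}

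The rest of the calculation is similar to those for plane waves in \cite{br,n28}, except that $\cK$ is known only through its dimension. Let $\cS\subset\Delta^+_\bC$ be the kernel of $\s G$. It has real dimension 28 and contains $\cK$ and $\Sigma_\bC$. It is closed under conjugation because $G$ is now real. On $\cS$, equation (\ref{Om}) becomes
\begin{equation}
\Omega_X=\s k\,t\,\s X~,\qquad t\psi:=\tfrac i4\s\Phi\psi+\tfrac18\s\omega\bar\psi~.
\label{t}
\end{equation}
The real-linear operator $t$ commutes with $\s k$ and preserves $\Sigma_\bC$. Each $\Omega_X$ maps $\cS$ into $\Sigma_\bC\subset\cS$. Since $G$ is parallel, $\cD$ restricts to a connection on the bundle with fibre $\cS$.

Using $\s k\s X\s k=2g(k,X)\s k$, we find on $\cS$
\begin{equation}
[\Omega_X,\Omega_Y]=2\s k\,t^2\big(g(k,X)\s Y-g(k,Y)\s X\big)~.
\end{equation}
In the null frame, this vanishes for every pair of directions other than $(l,i)$. For all such pairs, (\ref{curv}) says that the two-form $R_{XY}$ annihilates $L_0$. It then annihilates every vector $q(\eta)$ with $\eta\in L_0$, and so vanishes by (\ref{span}). By the pair symmetry of the Riemann tensor, its only remaining components are $a_{ij}=R_{lilj}$.

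Use a transverse basis in which $a_{ij}$ is diagonal, with entries $a_i$. The remaining components of the supercurvature on $\cS$ are
\begin{equation}
\cR_{li}=\tfrac12a_i\,\s k\Gamma_i+2\s k\,t^2\Gamma_i=-\tfrac12\big(a_i+4t^2\big)\Gamma_i\s k\qquad\text{(no sum)}~.
\label{Rli}
\end{equation}
So $4t^2=-a_i$ on $\Gamma_i\s k\cK$. By (\ref{fill}), any two of these subspaces intersect non-trivially, and all the $a_i$ are equal to one number $a$. Again by (\ref{fill}), the subspaces span $\Sigma_\bC$. Hence
\begin{equation}
R_{lilj}=a\,\delta_{ij}~,\qquad4t^2=-a\quad\text{on }\Sigma_\bC~.
\label{tsq}
\end{equation}

Since $\Gamma_i\s k$ maps all of $\cS$ into $\Sigma_\bC$, the operator (\ref{Rli}) vanishes on all of $\cS$. Thus $\cD$ is flat on the kernel of $\s G$, and there are exactly 28 Killing spinors near every point.

\subsection{The geometry}

On $\Sigma_\bC$ we have
\[
4t^2\psi=-\tfrac14\big(\s\Phi^2+m^2\big)\psi+\tfrac i8[\s\Phi,\s\omega]\bar\psi~.
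\]
The antilinear and linear parts of (\ref{tsq}) give, on $\Sigma$,
\begin{equation}
[\s\Phi,\s\omega]=0~,\qquad\s\Phi^2=4f^2~,\qquad a=f^2+\tfrac14m^2~.
\end{equation}
The constant $f$ is real because $\s\Phi$ is symmetric.

With the complex structure $\s\omega/2m$, the space $\Sigma$ is the fundamental representation of the group $SU(4)$ which preserves $\omega$. On it $\s\Phi$ is Hermitian and traceless, with square $4f^2$. Its eigenvalues are therefore $(2f,2f,-2f,-2f)$, and it is unique up to $SU(4)$. By (\ref{Fform}), $\Phi$ is determined by its action on $\Sigma$. So we may take
\begin{equation}
\Phi=f\,(dx^{1234}-dx^{5678})~.
\end{equation}

A locally symmetric space with parallel forms is determined locally by the metric, the curvature and the forms at one point. The background (\ref{wave}) satisfies (\ref{par}) and has the data just found, with $k=du$. This proves that every $N>24$ background with $G\neq0$ is locally (\ref{wave}). As a check, $R_{uu}=8a=8f^2+2m^2$ agrees with the Einstein equation
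\[
R_{uu}=\tfrac16F_{uABCD}F_u{}^{ABCD}+\tfrac14G_{uAB}\bar G_u{}^{AB}~.
\]

\section{Discrete identifications}

It remains to show that every local Killing spinor extends to $M$. Otherwise $N=25,26,27$ could arise from a quotient. For $G=0$ set $\cS=\Delta^+_\bC$. In all cases the germs of Killing spinors at $o$ are identified with $\cS$. Continuation around a loop gives a real-linear map $h$ of $\cS$ which fixes $\cK$. We must show that $h=1$.

The vector fields $\xi_X$ of section \ref{symm} are globally defined, so the spinorial Lie derivative along them commutes with continuation. By (\ref{trans}) and (\ref{grav}), this derivative acts on $\cS$ as $-\Omega_X$. Hence $h$ commutes with every $\Omega_X$. The kernel of $h-1$ and its image $I$ are then invariant under the $\Omega_X$, and
\begin{equation}
\dim_\bR I\leq32-N\leq7~.
\label{small}
\end{equation}

If $M$ is flat, $h$ is a Spin transformation which fixes $L_0$. By (\ref{span}) it acts trivially on $V$, so $h=\pm1$. It has fixed spinors, so $h=1$.

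If $M$ is locally $AdS_5\times S^5$, then $\s F:\Delta^-\to\Delta^+$ is a non-zero multiple of $\Gamma^{01234}$ and is invertible. For $\ep\neq0$ the map $X\mapsto\Omega_X\ep$ is then injective on a spacelike hyperplane. A non-zero invariant subspace thus has dimension at least nine, and $I=0$ by (\ref{small}).

Finally let $M$ be locally the wave (\ref{wave}) with $a=f^2+\frac14m^2>0$, where $m$ may vanish. Equations (\ref{t}) and (\ref{tsq}) hold, so $t$ is invertible on $\Sigma_\bC$, and
\[
\Omega_i=-t\,\Gamma_i\s k~,\qquad\Omega_l\,\cS\subset\Sigma_\bC~,\qquad\Omega_l\big|_{\Sigma_\bC}=2t~.
\]
If $\s k\ep\neq0$, the eight spinors $\Omega_i\ep$ are independent over $\bR$. So (\ref{small}) implies $I\subset\Sigma_\bC$. On the other hand, the kernel of $h-1$ contains $\sum_i\Omega_i\cK$, which is $\Sigma_\bC$ by (\ref{fill}). It follows that
\[
\Omega_l(h-1)=(h-1)\Omega_l=0~.
\]
Since $\Omega_l$ is injective on $I\subset\Sigma_\bC$, we get $I=0$.

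Thus $N=32$ if $G=0$ and $N=28$ if $G\neq0$. This completes the proof of (II).

\section{Concluding remarks}

We have solved the Killing spinor equations and the integrability conditions of \cite{system} for every space of Killing spinors of dimension greater than 24. The only property of this space that was used is its dimension. Together with the examples of \cite{br}, our result shows that the three largest numbers of supersymmetries in IIB supergravity are 32, 28 and 24. Table 1 summarizes the status of the problem for $N>16$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|l|}\hline
$N$ & Backgrounds & Established in\\ \hline
32 & flat, $AdS_5\times S^5$, plane wave & \cite{max}\\
29, 30, 31 & none & \cite{n31,n29}\\
28 & the wave (\ref{wave}) & \cite{br,n28}\\
25, 26, 27 & none & this paper\\
$17,\dots,24$ & locally homogeneous, not classified & \cite{homog}\\ \hline
\end{tabular}
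\caption{IIB backgrounds with more than 16 Killing spinors, up to local isometry. By (I), no field equation or Bianchi identity has to be imposed in the first four rows. In the last row it is enough to impose the Bianchi identity of $G$.}
\end{table}

Two questions are left open. We have not determined whether the Bianchi identity of $G$ is also automatic for $16<N\leq24$, and we have not classified the backgrounds in that range. For $N=24$ the argument of section \ref{symm} can fail only when a slice $L_\theta$ has dimension eight and its bilinears lie in a hyperplane. This may make that case tractable. It would also be interesting to apply the method to IIA supergravity, where the Killing spinors that are chiral at a point should play the role of the slices.

\appendix
\section{Spinors}

We collect the standard facts used above, see e.g.\ \cite{harvey} and appendix A of \cite{system}. The gamma matrices obey $\{\Gamma_A,\Gamma_B\}=2g_{AB}$. On $\Lambda^*\bC^5$ they are
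\[
\Gamma_0=-e_5\wedge+\,e_5\lrcorner~,\quad\Gamma_5=e_5\wedge+\,e_5\lrcorner~,\quad
\Gamma_r=e_r\wedge+\,e_r\lrcorner~,\quad\Gamma_{5+r}=ie_r\wedge-\,ie_r\lrcorner~,
\]
where $r=1,\dots,4$. The even and odd forms are $\Delta^+_\bC$ and $\Delta^-_\bC$. This realization is used only in section \ref{Gzero}.

For a $p$-form $\alpha$,
\begin{equation}
\s X\s\alpha=c(X\wedge\alpha)+c(i_X\alpha)~,\qquad
(-1)^p\s\alpha\s X=c(X\wedge\alpha)-c(i_X\alpha)~.
\end{equation}
If $X_A$ is a frame, then
\begin{equation}
\Gamma^Ac(i_{X_A}\alpha)=p\,\s\alpha~,\qquad\Gamma^Ac(X_A\wedge\alpha)=(10-p)\,\s\alpha~.
\end{equation}
In particular $\Gamma^A\s\alpha\Gamma_A=0$ for $p=5$. Clifford multiplication identifies $\Lambda^0\oplus\Lambda^2\oplus\Lambda^4$ with $\mathrm{End}\,\Delta^\pm$. Forms of degree 2, 4, 6 and 8 are traceless on $\Delta^\pm$.

The Majorana pairing $B$ is a real invariant non-degenerate pairing of $\Delta^+$ with $\Delta^-$, which we extend complex bilinearly. On $\Delta^+$ the form $B(\cdot,\s\alpha\,\cdot)$ is symmetric for $p=1,5$ and skew for $p=3$. Three-forms correspond bijectively to skew forms in this way.

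For $0\neq\eta\in\Delta^+$, the vector $q(\eta)$ is non-zero and lies in a fixed half of the light cone. It satisfies the Fierz identity
\begin{equation}
c\big(q(\eta)\big)\,\eta=0~.
\end{equation}
If $k$ is null and $\s k\eta=0$, then $g(k,q(\eta))=0$, so the null vectors $k$ and $q(\eta)$ are proportional. The two terms in $\kappa(\ep)=q(\Re\ep)+q(\mathrm{Im}\,\ep)$ cannot cancel. Hence $\kappa(\ep)$ is a non-zero multiple of $k$ whenever $\ep\neq0$ and $\s k\ep=0$.

A null frame consists of null vectors $k,l$ with $g(k,l)=1$ and an orthonormal basis of their orthogonal complement $\bR^8$. The kernels $\Sigma$ and $\Sigma'$ of $\s k$ and $\s l$ in $\Delta^+$ are the two half-spin representations of $Spin(8)$, and $\s k$ is injective on $\Sigma'$. Each has an invariant Euclidean product. On each of them the two-forms on $\bR^8$ act faithfully by skew operators, and the four-forms act by symmetric traceless operators.

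\end{document}
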